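\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Gluing Theorem for Hyperconvex Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Miesch and Pav\'on determined when a gluing of hyperconvex metric spaces along a weakly externally hyperconvex subset is again hyperconvex. We give a short proof of their theorem, in full generality and starting from the definitions. It includes a direct proof of the Helly property of externally hyperconvex sets, which the original argument takes as an input.
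\end{abstract}

\maketitle


\section{Introduction}

Hyperconvex spaces were introduced by Aronszajn and Panitchpakdi \cite{Aro}, who identified them with the injective metric spaces. As with CAT(0) spaces, one would like to build new examples by gluing known ones. This note gives a short and self-contained proof of the gluing criterion of Miesch and Pav\'on \cite{MieP}.

Call two closed balls $B(x,r)$ and $B(x',r')$ of a metric space $(X,d)$ \emph{compatible} if $d(x,x') \le r+r'$, and say that $B(x,r)$ \emph{reaches} a set $A$ if $d(x,A) \le r$. The space $X$ is \emph{hyperconvex} if every family of pairwise compatible balls has a common point.

A non-empty set $A \subset X$ is \emph{externally hyperconvex} in $X$ if every family of pairwise compatible balls reaching $A$ has a common point in $A$. It is \emph{weakly externally hyperconvex} in $X$ if this holds for all such families in which at most one ball is centered outside $A$. This agrees with the usual requirement that $A$ be externally hyperconvex in each $A \cup \{x\}$, because several balls around $x$ can be replaced by a single one whose radius is the infimum of their radii.

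The following is \cite[Theorem~1.1]{MieP}, with its supplementary assertion listed as a third equivalent condition. It contains the earlier results of Miesch \cite{Mie} that hyperconvexity is preserved by gluing along closed strongly convex subsets and along externally hyperconvex subsets.

\begin{Thm}[Miesch--Pav\'on]\label{thm:main}
Let $X$ be the gluing of hyperconvex spaces $X_\lambda$, $\lambda \in \Lambda$, along a set $A$ that is weakly externally hyperconvex in every $X_\lambda$. For $x \in X$ put $P(x) := B(x,d(x,A)) \cap A$. The following are equivalent:
\begin{enumerate}[(i)]
\item $X$ is hyperconvex.
\item $P(x)$ is externally hyperconvex in $X_\lambda$ whenever $\lambda \in \Lambda$ and $x \in X \setminus X_\lambda$.
\item Every $X_\lambda$ is weakly externally hyperconvex in $X$.
\end{enumerate}
\end{Thm}

The only earlier proof known to us is the original one, which has three layers. The first is the Helly property of externally hyperconvex sets \cite[Proposition~1.2]{Mie}. It is obtained for finite families by two constructions of Cauchy sequences (later refined in \cite{MieP2}), and for infinite families by way of Baillon's intersection theorem \cite{Bai}. In the second layer, two more limiting arguments show that the infimum defining the glued metric is attained \cite[Proposition~2.10, Corollary~2.13, Lemma~3.4]{MieP}. The third is a case analysis that finds a piece $X_\lambda$ in which the given balls meet pairwise \cite[Proposition~3.7]{MieP}.

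We make two changes. First, we prove the Helly property directly, and for sets that are only assumed to be at mutual distance zero. This needs neither Cauchy sequences nor Baillon's theorem, and it removes the second layer altogether. Second, we pass from (ii) to (i) through (iii). We choose one piece, enlarge the balls from the other pieces just enough for the Helly property to apply in it, and then see from an inequality $s+t \le \max\{s,t\}$ that no ball was actually enlarged. The Helly property is used only once.

Several ideas are borrowed. In Proposition~\ref{prop:helly}, the walk in Step~I comes from \cite[Section~4]{Mie}, and Step~II adapts Baillon's method \cite{Bai} of taking centers in a minimal intersection of balls. Intersecting all balls with a single piece, enlarging radii, and the estimate \eqref{eq:projection} all occur in \cite{Mie,MieP}. The proof of Proposition~\ref{prop:necessity} is a variant of that of \cite[Proposition~3.6]{MieP}. No result of these papers is assumed below.


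\section{Intersections of Externally Hyperconvex Subspaces}

This section contains the intersection property needed for the gluing. A ball is always closed and comes with a specified center and a radius $r \ge 0$. We write $\cE(X)$ and $\cW(X)$ for the classes of externally and weakly externally hyperconvex subsets of $X$, and $d(E,F) := \inf\{d(x,y) : x \in E,\ y \in F\}$. By the triangle inequality, a ball that reaches a set is compatible with every ball that contains this set. In particular, balls that meet are compatible.

\begin{Prop}\label{prop:helly}
Let $Y$ be a metric space and let $\{E_i\}_{i \in I} \subset \cE(Y)$ satisfy $d(E_i,E_j)=0$ for all $i,j \in I$. If some $E_i$ is bounded, then $\bigcap_i E_i \neq \emptyset$.
\end{Prop}

\begin{proof}
Take a ball containing one of the sets; it reaches all of them. By Zorn's Lemma it belongs to a maximal family $\{B(y_k,s_k)\}_{k \in K}$ of pairwise compatible balls that reach every $E_i$. For $t \ge 0$ put
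\[
D_t := \bigcap_{k \in K} B(y_k,s_k+t), \qquad D := D_0.
\]
The set $D$ is bounded, and it meets every $E_i$ because $E_i \in \cE(Y)$. A ball centered in $D$ is compatible with all $B(y_k,s_k)$, so maximality gives:
\begin{equation}\label{eq:maximal}
\text{if $p \in D$ and $B(p,r)$ reaches every $E_i$, then $D \subset B(p,r)$.}
\end{equation}

\medskip
\noindent\textit{Step I. We have $d(D \cap E_i,E_j)=0$ for all $i,j \in I$.}
Let $\eps>0$ and pick $p \in E_i$ with $d(p,E_j) \le \eps$. As $D \neq \emptyset$, we have $p \in D_{n\eps}$ for some even integer $n>0$. Since $E_j \in \cE(Y)$, there is a point
\[
p' \in E_j \cap B(p,\eps) \cap D_{(n-1)\eps}.
\]
Now $d(p',E_i) \le \eps$, so we can repeat this from $p'$ with $i$ and $j$ exchanged. After $n$ steps we arrive at a point of $D \cap E_i$ within distance $\eps$ of $E_j$.

\medskip
\noindent\textit{Step II. The diameter $\delta$ of $D$ is zero.}
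For each $i$, the balls $B(p,\delta/2)$ with $p \in D \cap E_i$, together with the balls $B(y_k,s_k)$, are pairwise compatible and reach $E_i$. Hence there is $c_i \in D \cap E_i$ with
\[
D \cap E_i \subset B(c_i,\delta/2).
\]
This ball reaches every $E_j$ by Step~I, so it contains $D$ by \eqref{eq:maximal}. Thus for each $p \in D$ the ball $B(p,\delta/2)$ contains all the points $c_i$, and by \eqref{eq:maximal} it contains $D$ as well. Therefore $\delta \le \delta/2$.

\medskip
So $D$ consists of one point, and this point lies in every $E_i$.
\end{proof}

\begin{Cor}\label{cor:helly}
Let $X$ be a metric space and $Y \in \cW(X)$. If $\{B(x_i,r_i)\}_{i \in I}$ is a family of balls in $X$ with
\begin{equation}\label{eq:pairs}
Y \cap B(x_i,r_i+\eps) \cap B(x_j,r_j+\eps) \neq \emptyset
\quad\text{for all $i,j \in I$ and $\eps>0$,}
\end{equation}
then $Y \cap \bigcap_i B(x_i,r_i) \neq \emptyset$.
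\end{Cor}

\begin{proof}
We may assume $I \neq \emptyset$. Taking $i=j$ shows that $B(x_i,r_i)$ reaches $Y$, so the bounded set $E_i := Y \cap B(x_i,r_i)$ is non-empty. Every ball reaching $E_i$ is compatible with $B(x_i,r_i)$, so $Y \in \cW(X)$ gives $E_i \in \cE(Y)$. If $p$ lies in the intersection \eqref{eq:pairs}, then $B(p,\eps)$ is centered in $Y$ and compatible with $B(x_i,r_i)$, and hence meets $E_i$. Likewise it meets $E_j$. Thus $d(E_i,E_j) \le 2\eps$ for every $\eps>0$, and Proposition~\ref{prop:helly} applies.
\end{proof}


\section{Hyperconvexity of the Gluing}

\begin{Def}
Let $(X_\lambda)_{\lambda \in \Lambda}$ be a non-empty family of metric spaces, each containing a fixed closed isometric copy of a non-empty metric space $A$. Identify these copies, and regard the \emph{pieces} $X_\lambda$ as otherwise disjoint. Their \emph{gluing along $A$} is the union $X = \bigcup_\lambda X_\lambda$ with the metric $d$ that extends the given metrics and satisfies
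\begin{equation}\label{eq:metric}
d(x,y) = \inf_{a \in A} \bigl( d(x,a)+d(a,y) \bigr)
\quad\text{for $x \in X_\mu$, $y \in X_\lambda$, $\mu \neq \lambda$;}
\end{equation}
compare \cite[Lemma~I.5.24]{Bri}.
\end{Def}

From now on $X$ is such a gluing, balls are taken in $X$, and $P(x) = B(x,d(x,A)) \cap A$. For $x$ and $y$ as in \eqref{eq:metric} we have
\begin{equation}\label{eq:heights}
d(x,y) \ge d(x,A)+d(y,A).
\end{equation}
In particular $d(x,X_\lambda)=d(x,A)$ and, since $A$ is closed, $B(x,d(x,A)) \subset X_\mu$.

\begin{Prop}\label{prop:necessity}
Suppose that $A$ is weakly externally hyperconvex in every piece and that $X$ is hyperconvex. Then $P(x) \in \cE(X_\lambda)$ for all $\lambda \in \Lambda$ and $x \in X \setminus X_\lambda$.
\end{Prop}

\begin{proof}
Say $x \in X_\mu$, and put $s := d(x,A)$. The set $P(x)$ is non-empty because $A \in \cW(X_\mu)$. Let $B(x_i,r_i)$, $i \in I$, be pairwise compatible balls that are centered in $X_\lambda$ and reach $P(x)$. They are compatible with $B(x,s)$, so there is a point
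\[
y \in B(x,s) \cap \bigcap_i B(x_i,r_i) \subset X_\mu.
\]
The ball $B(x,s)$ and the balls $B(a,d(a,y))$, $a \in A$, all contain $y$. Since $A \in \cW(X_\mu)$, they have a common point $p \in A$. Then $p \in P(x)$ and $d(p,a) \le d(y,a)$ for all $a \in A$. By \eqref{eq:metric}, it follows that $d(p,x_i) \le d(y,x_i) \le r_i$ for all $i$.
\end{proof}

\begin{Prop}\label{prop:pieces}
Suppose that $A$ is weakly externally hyperconvex in every piece. If $X_\lambda$ is hyperconvex and $P(x) \in \cE(X_\lambda)$ for all $x \in X \setminus X_\lambda$, then $X_\lambda \in \cW(X)$.
\end{Prop}

\begin{proof}
As $X_\lambda$ is hyperconvex, we need only consider pairwise compatible balls $B(x,r)$ and $B(x_i,r_i)$, $i \in I$, where $x_i \in X_\lambda$, $x \notin X_\lambda$ and $r \ge d(x,X_\lambda) = d(x,A) =: s$.

For each $a \in A$, the ball $B(a,d(x,a)-s)$ meets $P(x)$, by weak external hyperconvexity of $A$ in the piece containing $x$. Hence $d(x_i,P(x)) \le d(x_i,a)+d(a,x)-s$, and taking the infimum over $a$ gives
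\begin{equation}\label{eq:projection}
d(x_i,P(x)) \le d(x_i,x)-s \le r_i+(r-s).
\end{equation}
Since $P(x) \in \cE(X_\lambda)$, some $p \in P(x)$ satisfies $d(x_i,p) \le r_i+(r-s)$ for all $i$. Hyperconvexity of $X_\lambda$ now yields a point of $X_\lambda \cap \bigcap_i B(x_i,r_i)$ in the ball $B(p,r-s)$, which is contained in $B(x,r)$.
\end{proof}

The last implication uses no further assumption on the gluing set.

\begin{Prop}\label{prop:sufficiency}
If $X_\lambda \in \cW(X)$ for every $\lambda \in \Lambda$, then $X$ is hyperconvex.
\end{Prop}

\begin{proof}
Let $B(x_i,r_i)$, $i \in I$, be pairwise compatible balls. Split $I$ into disjoint, possibly empty sets $I_\lambda$ such that $x_i \in X_\lambda$ for $i \in I_\lambda$, and put
\[
C_\lambda := X_\lambda \cap \bigcap_{i \in I_\lambda} B(x_i,r_i),
\qquad t_\lambda := d(C_\lambda,A).
\]
Each $C_\lambda$ is non-empty because $X_\lambda \in \cW(X)$. Choose $\mu \in \Lambda$ with $t_\mu>0$ if possible, and arbitrarily otherwise. Define new radii by
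\[
r_i' :=
\begin{cases}
r_i, & i \in I_\mu, \\
r_i+t_\lambda, & i \in I_\lambda,\ \lambda \neq \mu.
\end{cases}
\]

\medskip
\noindent\textit{Step I. There is a point $z \in X_\mu \cap \bigcap_i B(x_i,r_i')$.}
Fix $\eps>0$ and write $B_i := B(x_i,r_i'+\eps)$. By Corollary~\ref{cor:helly}, it suffices to show that any two balls $B_i$, $B_j$ meet in $X_\mu$.

If $i,j \in I_\mu$, take a point of $C_\mu$. If $i,j \in I_\lambda$ with $\lambda \neq \mu$, take a point of $A$ within distance $t_\lambda+\eps$ of $C_\lambda$. In particular, every $B_j$ meets $X_\mu$.

If $i$ and $j$ lie in different sets $I_\lambda$, then by \eqref{eq:metric} there is $a \in A$ with
\[
d(x_i,a)+d(a,x_j) \le (r_i'+\eps)+(r_j'+\eps).
\]
By symmetry we may assume that $u := r_i'+\eps-d(x_i,a) \ge 0$. The ball $B(a,u) \subset B_i$ is centered in $X_\mu$ and compatible with $B_j$. Since $X_\mu \in \cW(X)$, it meets $B_j$ in $X_\mu$.

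\medskip
\noindent\textit{Step II. We have $t_\lambda=0$ for all $\lambda \neq \mu$.}
Suppose that $t_\lambda>0$ for some $\lambda \neq \mu$. As $z \in C_\mu$, the choice of $\mu$ gives $s := d(z,A) \ge t_\mu>0$. The ball $B(z,\max\{s,t_\lambda\})$ reaches $X_\lambda$, and it is compatible with $B(x_i,r_i)$ for $i \in I_\lambda$ because $d(z,x_i) \le r_i+t_\lambda$. Since $X_\lambda \in \cW(X)$, it contains a point $w \in C_\lambda$. By \eqref{eq:heights},
\[
s+t_\lambda \le d(z,A)+d(w,A) \le d(z,w) \le \max\{s,t_\lambda\},
\]
which is impossible for positive $s$ and $t_\lambda$.

\medskip
Hence $r_i'=r_i$ for all $i$, and $z$ lies in every $B(x_i,r_i)$.
\end{proof}

Propositions~\ref{prop:necessity}, \ref{prop:pieces} and \ref{prop:sufficiency} give the implications (i)~$\Rightarrow$~(ii), (ii)~$\Rightarrow$~(iii) and (iii)~$\Rightarrow$~(i), respectively. This proves Theorem~\ref{thm:main}.


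\end{document}
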